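# Attainable uncertainty relations and black hole thermodynamics: the extreme exponential GUP as a universal bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The black hole thermodynamics of the improved exponential generalized uncertainty principle (GUP) has been derived from a lower bound on $\Delta X\Delta P$. In the extreme case $n\to\infty$, no state attains that bound. We replace it by the attainable relation and prove an ordering theorem for such relations. Among all even, monotone GUPs with a given minimal length, the extreme case alone gives the lowest temperature, the largest entropy and the largest absolute heat capacity, at every mass above that of the remnant. We solve this case and obtain optimal bounds for the whole class. The remnant temperature is at least $\sqrt{\pi^2/3-2}$ times the Hawking value, and the heat capacity vanishes at least as fast as $\sqrt{M-M_0}$. The reported nonzero heat capacity of the remnant and the complete halt of the radiation both disappear.

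**PACS numbers:** 04.70.Dy, 04.60.Bc, 03.65.Ta

## 1 Introduction

String theory, loop quantum gravity and thought experiments with black holes all suggest that positions cannot be resolved below the Planck scale [1]. A GUP models this by deforming the commutator to $[\hat X,\hat P]=if(\hat P)$. Through the prescription of Adler, Chen and Santiago [2], it corrects the Hawking temperature and leads to a black hole remnant.

Common choices of $f$ are the quadratic form of Kempf, Mangano and Mann (KMM) [3], Nouicer's exponential [4] and Pedram's rational form [5]. Miao, Zhao and Zhang [6] studied an improved exponential form with an integer index $n$. Zhao [7] then took $n\to\infty$. He found a momentum cutoff, an uncorrected temperature, a remnant with nonzero heat capacity, and no radiation at all once UV/IR mixing is included.

These thermodynamic results treat the Robertson inequality, weakened by Jensen's inequality, as an equality. That procedure generally misses the true minimal length [8], which is fixed by a cutoff in wave number [9, 10]. The closest work to ours is that of Abdelkhalek et al. [9]. For convex $f$ they showed that the optimal relation between the variances comes from a ground-state problem. They solved this problem for the KMM form and treated two other forms numerically.

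What thermodynamics follows from the optimal relation, and which of its features hold for every $f$? Our main result, eq. (26), is that the extreme case bounds the temperature, entropy and heat capacity of every even, monotone GUP with the same minimal length. It rests on a comparison of the slopes of two optimal curves, eq. (12). To our knowledge both results are new. The statements about states are proved in full. Their translation to black holes uses the postulate of refs. [2, 6, 7], which we do not derive.

Section 2 defines the class of GUPs. Section 3 derives and orders their attainable relations and solves the extreme case. Section 4 treats the temperature, entropy, heat capacity and evaporation, and Section 5 concludes.

## 2 The improved exponential GUP and the admissible class

We set $\hbar=c=k_B=1$, so that $\ell_{\rm Pl}=M_{\rm Pl}^{-1}=T_{\rm Pl}^{-1}=\sqrt G$. The improved exponential GUP is

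$$[\hat X,\hat P]=if(\hat P),\qquad f(p)=\exp\left[(\alpha\ell_{\rm Pl}p)^{2n}\right].\tag{1}$$

More generally, let $f$ be defined for $|p|<p_*\le\infty$. We call it *admissible* if it is continuous, even and nondecreasing in $|p|$, with $f(0)=1$ and

$$\Lambda=\int_0^{p_*}\frac{dp}{f(p)}<\infty .\tag{2}$$

The forms of refs. [3–6] are admissible. For eq. (1), $\Lambda=\Gamma_n/(\alpha\ell_{\rm Pl})$ with $\Gamma_n=\Gamma(1+1/2n)$. The extreme case is also admissible: it has $f=1$ and $p_*=\Lambda=1/(\alpha\ell_{\rm Pl})$.

Until Section 4 we measure momenta in units of $\Lambda$ and write

$$x=\Lambda\,\Delta X,\qquad y=\Delta P/\Lambda .$$

The variable $z(p)=\int_0^p dq/f(q)$ ranges over $(-1,1)$. Let $p=h(z)$ be its inverse. The usual Hilbert space $L^2(dp/f)$ becomes $L^2(-1,1)$, with

$$\hat X=i\partial_z,\qquad \hat P=h(z),\qquad h'=f(h).\tag{3}$$

As in refs. [8–10], the states with finite $\Delta X$ are those in $H_0^1(-1,1)$. They have a square-integrable derivative and vanish at $z=\pm1$.

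The function $h$ is odd, is convex on $[0,1)$, and has $h'(0)=1$. Hence $h(z)/z$ is nondecreasing on $(0,1)$ and starts from $1$. In these units the KMM, exponential and extreme cases read

$$f_K=1+\frac{\pi^2p^2}{4},\qquad f_n=e^{(\Gamma_np)^{2n}},\qquad h_\infty(z)=z.\tag{4}$$

The lowest Dirichlet mode of $-\partial_z^2$ gives the known maximally localized states and minimal length [8–10],

$$\Psi_\xi(z)=e^{-i\xi z}\cos\frac{\pi z}{2},\qquad (\Delta X)_{\min}=\ell_0=\frac{\pi}{2\Lambda}.\tag{5}$$

In the extreme case $\ell_0=\pi\alpha\ell_{\rm Pl}/2$. The remnant of ref. [7] has $\Delta X=\alpha\ell_{\rm Pl}/2$, which is smaller by a factor $\pi$ than any state allows.

## 3 Maximally localized states and attainable uncertainty relations

### 3.1 The attainable relation

We first extend the ground-state method of ref. [9] from convex to admissible $f$. For $\lambda>0$ consider

$$H_\lambda=-\partial_z^2+\lambda h(z)^2 ,\tag{6}$$

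with form domain $\{\psi\in H_0^1:h\psi\in L^2\}$. These operators have compact resolvent and form an analytic family of type (B) [11]. The lowest eigenvalue $E(\lambda)$ is simple and analytic in $\lambda$. Its normalized eigenfunction $\psi_\lambda$ is even, and is positive and $C^2$ inside the interval.

Take any normalized $\psi$ with finite uncertainties, and let $\phi$ be the symmetric decreasing rearrangement of $|\psi|$. Multiplying $\psi$ by a plane wave sets $\langle\hat X\rangle=0$. The Pólya–Szegő inequality [12] then gives $x\ge\|\,|\psi|'\,\|\ge\|\phi'\|$.

Next let $c=\langle\hat P\rangle$. The set $\{|h-c|\le r\}$ has length $\int_{c-r}^{c+r}dp/f$, where $1/f$ is taken to be zero for $|p|\ge p_*$. Since $1/f$ is even and nonincreasing in $|p|$, this length is largest at $c=0$. Therefore

$$y^2=\int_0^\infty 2r\Big(1-\int_{|h-c|\le r}|\psi|^2dz\Big)dr\ \ge\ \int_0^\infty 2r\Big(1-\int_{|h|\le r}\phi^2dz\Big)dr=\|h\phi\|^2 .$$

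Adding the two estimates, we obtain

$$x^2+\lambda y^2\ge E(\lambda).\tag{7}$$

This also holds for mixed states, because a variance is concave in the state.

Equality holds for $\psi_\lambda$. By the Hellmann–Feynman theorem its uncertainties are

$$x_\lambda^2=E-\lambda E',\qquad y_\lambda^2=E'.\tag{8}$$

Second-order perturbation theory gives $E''<0$, since $h^2$ is not constant. So $x_\lambda$ strictly increases with $\lambda$ and $y_\lambda$ strictly decreases.

As $\lambda\to0$, compactly supported trial functions show that $E\to\pi^2/4$, so $x_\lambda\to\pi/2$. As $\lambda\to\infty$, trial functions concentrated near $z=0$ show that $E/\lambda\to0$, so $y_\lambda\to0$. Then $x_\lambda\to\infty$, because $x_\lambda y_\lambda\ge\|\psi_\lambda'\|\,\|z\psi_\lambda\|\ge1/2$.

We may thus define $Y_f(x_\lambda)=y_\lambda$ on $(\pi/2,\infty)$. Choosing $\lambda$ in eq. (7) so that $x_\lambda=x$ gives the attainable relation

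$$y\ge Y_f(x),\qquad\text{that is,}\qquad 2\Delta X\Delta P\ge R_f(x)\equiv2xY_f(x).\tag{9}$$

Equality is reached at every $x$. Eq. (8) implies $x\,dx=-\lambda y\,dy$ along the curve, so

$$\frac{d\ln Y_f}{dx}=-\frac{x}{\lambda Y_f^2}=-\frac{x}{E-x^2}.\tag{10}$$

The curve ends at the maximally localized states:

$$Y_f(\pi/2)^2\equiv\lim_{\lambda\to0}y_\lambda^2=\int_{-1}^1h^2\cos^2\frac{\pi z}{2}\,dz\le\infty.\tag{11}$$

Indeed, using $\Psi_0$ as a trial function bounds $y_\lambda^2$ above by this integral. Conversely, the spectral gap of $-\partial_z^2$ forces $\psi_\lambda\to\Psi_0$ in $L^2$, and Fatou's lemma gives the lower bound.

### 3.2 Ordering of GUPs

For two admissible GUPs with the same minimal length, write $f_a\succ f_b$ if $h_a/h_b$ is nondecreasing and nonconstant on $(0,1)$. This is the star order of statistics [13]. By Section 2, every admissible $f$ other than the extreme one satisfies $f\succ f_\infty$. We now prove that, for all $x>\pi/2$,

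$$f_a\succ f_b\quad\Longrightarrow\quad Y_a(x)>Y_b(x)\quad\text{and}\quad\frac{d\ln Y_a}{dx}<\frac{d\ln Y_b}{dx}<0 .\tag{12}$$

The function $Y^2$, regarded as a function of $x^2$, is a kinetic potential in the sense of Hall [14], and the first inequality is of the type familiar in that theory. The inequality between the slopes is the essential one. To obtain it, we compare the two models at equal energy.

Fix $E>\pi^2/4$ and choose $\lambda_a,\lambda_b$ so that both ground states $\psi_a,\psi_b$ have energy $E$. Put $W_i=\lambda_ih_i^2$. Since $W_a/W_b$ is nondecreasing, there is a $z_0\in[0,1]$ with $W_a\le W_b$ on $(0,z_0)$ and $W_a\ge W_b$ on $(z_0,1)$.

The next step is a known Wronskian argument; see ref. [15], which traces it to A. Martin. We repeat it because our potentials may be singular at $z=1$. The function $w=\psi_a'\psi_b-\psi_a\psi_b'$ satisfies

$$w(0)=0,\qquad w'=(W_a-W_b)\psi_a\psi_b .$$

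If $w(z_1)>0$ at some point, then $z_1>z_0$ and $w\ge w(z_1)$ on $(z_1,1)$. This would make $\int_0^1|w|\,dz/(1-z)$ diverge. That integral is finite by the Cauchy–Schwarz inequality and Hardy's inequality, $\|\psi/(1-z)\|\le2\|\psi'\|$ on $(0,1)$. Hence $w\le0$, and $\psi_a/\psi_b$ is nonincreasing on $(0,1)$.

The two states differ, since otherwise $W_a=W_b$ and $h_a/h_b$ would be constant. Both are normalized, so $\psi_b^2-\psi_a^2$ changes sign from negative to positive at some $z_2\in(0,1)$. As $W_b$ increases on $(0,1)$,

$$\int W_b(\psi_b^2-\psi_a^2)\,dz=\int\big[W_b-W_b(z_2)\big](\psi_b^2-\psi_a^2)\,dz\ge0 .$$

The ratio $h_a/h_b$ starts from $1$, so $|h_a|\ge|h_b|$ and $\psi_a$ is an allowed trial function for model $b$. It is not the ground state of that model. Therefore

$$\|\psi_a'\|^2>E-\int W_b\psi_a^2\,dz\ \ge\ E-\int W_b\psi_b^2\,dz=\|\psi_b'\|^2 .\tag{13}$$

Thus $x_a>x_b$ at equal $E$. In each model $E$ increases strictly with $x$, so $E_a<E_b$ at equal $x$. Eq. (10) now gives the slope inequality in eq. (12).

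Finally, the optimal state of model $a$, used in model $b$, shows that $Y_a\ge Y_b$. A strictly decreasing ratio that is never below $1$ is always above $1$. This completes the proof of eq. (12).

The models in eq. (4) form a chain,

$$f_K\succ f_1\succ f_2\succ\cdots\succ f_\infty .\tag{14}$$

To see this, let $(a,b)$ be $(K,1)$ or $(n,n+1)$, and fix $c>0$. The inequality $h_a<ch_b$ is equivalent to $D(p)\equiv z_a(cp)-z_b(p)>0$ at $p=h_b(z)$. We have $D(0)=D(\infty)=0$, and $D'$ has the sign of

$$\ln c-\ln f_a(cp)+\ln f_b(p).$$

This expression tends to $+\infty$. It is strictly convex in $p^2$ for the first pair and in $p^{2n}$ for the second. So $D$ possibly rises, then falls, and finally rises to zero from below. The set $\{D>0\}$ is therefore empty or an interval starting at $0$. Since this holds for every $c$, the ratio $h_a/h_b$ is nondecreasing.

### 3.3 The extreme case $n\to\infty$

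For $h=z$ and $\lambda=\omega^2$, eq. (6) is the classical bounded oscillator [16]. Its discrete analogue is known in signal processing as the confined Gaussian window [17]. The optimal states are

$$\psi_\lambda\propto e^{-\omega z^2/2}\,{}_1F_1\!\left(\frac14-\frac{E}{4\omega};\frac12;\omega z^2\right),\tag{15}$$

where $E$ is the smallest root of $\psi_\lambda(1)=0$. Eqs. (8) and (15) determine $Y_\infty$ exactly.

Multiplying the eigenvalue equation by $z\psi_\lambda'$ and integrating gives $x^2-\lambda y^2=\psi_\lambda'(1)^2>0$. By eq. (10), $R_\infty$ is therefore strictly decreasing. Eq. (11) gives its endpoint:

$$y_0\equiv Y_\infty(\pi/2)=\sqrt{\frac13-\frac{2}{\pi^2}}\approx0.3615,\qquad R_\infty(\pi/2)=\sqrt{\frac{\pi^2}{3}-2}\approx1.136 .\tag{16}$$

Near this endpoint, $z^2$ is a bounded perturbation of the box, so $E=\pi^2/4+y_0^2\lambda-\chi\lambda^2+O(\lambda^3)$. The even modes $\cos[(2k+1)\pi z/2]$ lie $\pi^2k(k+1)$ above the ground state. Their matrix elements of $z^2$ with it are $2(-1)^k(2k+1)/[\pi^2k^2(k+1)^2]$. Hence

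$$x^2=\frac{\pi^2}{4}+\chi\lambda^2+O(\lambda^3),\qquad \chi=\frac{4}{\pi^6}\sum_{k\ge1}\frac{(2k+1)^2}{k^5(k+1)^5}=\frac{4(75\pi^2-\pi^4-630)}{45\pi^6}.\tag{17}$$

The sum is $4\sigma_4+\sigma_5$, where $\sigma_j=\sum_{k\ge1}[k(k+1)]^{-j}$. Partial fractions give $\sigma_4=\pi^4/45+10\pi^2/3-35$ and $\sigma_5=126-35\pi^2/3-\pi^4/9$.

For large $x$, substitute $\psi=g\,e^{-\omega z^2/2}$ in the variational principle:

$$\delta(\omega)\equiv E-\omega=\min_{g(1)=0}\frac{\int_0^1g'^2e^{-\omega z^2}dz}{\int_0^1g^2e^{-\omega z^2}dz}.$$

Let $F(z)=\int_z^1e^{\omega t^2}dt$. By Cauchy–Schwarz, $g(z)^2$ is at most $F(0)$ times the numerator. This gives $\delta\ge[F(0)\sqrt{\pi/4\omega}\,]^{-1}$. The choice $g=F$ gives

$$\delta\le\frac{F(0)}{F(1/2)^2\int_0^{1/2}e^{-\omega z^2}dz}.$$

Since $F(0)\sim F(1/2)\sim e^\omega/2\omega$, the two bounds agree asymptotically. With $\operatorname{erfi}s=\frac{2}{\sqrt\pi}\int_0^se^{t^2}dt$, we have

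$$\delta(\omega)\ge\frac{4\omega}{\pi\operatorname{erfi}\sqrt\omega}\quad(\omega>0),\qquad\delta(\omega)\sim\frac{4}{\sqrt\pi}\,\omega^{3/2}e^{-\omega}\quad(\omega\to\infty).\tag{18}$$

On the optimal curve, eq. (7) can be rewritten as

$$R_\infty(x)^2\ge1-\Big(1-\frac{2x^2}{\omega}\Big)^2+\frac{4x^2\delta(\omega)}{\omega^2}\qquad\text{for all }\omega>0,\tag{19}$$

with equality when $x=x_\lambda$. Put $\omega=2x^2$ and use eqs. (9), (12) and (18). We find that *every state of every admissible GUP* obeys

$$(2\Delta X\Delta P)^2\ge1+\frac{8}{\pi\operatorname{erfi}\!\big(\pi\Delta X/(\sqrt2\,\ell_0)\big)} .\tag{20}$$

In particular, no state has the product $\Delta X\Delta P=1/2$ that underlies ref. [7].

The correction in eq. (20) is asymptotically exact for the extreme case. At the value of $\omega$ giving equality in eq. (19), the inequality $R_\infty\ge1$ implies

$$|\omega-2x^2|\le2x\sqrt\delta\le2\sqrt{(\omega+\delta)\delta}\to0 .$$

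Hence $\delta(\omega)\sim\delta(2x^2)$. Dropping the negative term in eq. (19) then gives an upper bound matching eq. (20), and so

$$R_\infty(x)-1\sim4\sqrt{2/\pi}\;x\,e^{-2x^2}\qquad(x\to\infty).\tag{21}$$

### 3.4 Finite $n$ and the approach to the limit

For finite $n$ the correction is a power. With $b=\Gamma_n^{2n}$,

$$R_n(x)-1\sim(2n-1)!!\;b\,(2x)^{-2n}\qquad(x\to\infty).\tag{22}$$

To prove this, note that $h_n'\ge1+bz^{2n}$. It follows that $h_n^2\ge z^2+2bz^{2n+2}/(2n+1)$, with equality up to $O(z^{2n+4})$ near $z=0$.

For the upper bound, take $e^{-z^2/4\sigma^2}$ times a fixed smooth even cutoff that equals $1$ near $0$. This state has $x=1/2\sigma$ up to exponentially small terms, and

$$y^2=\sigma^2\big[1+2b(2n-1)!!\,\sigma^{2n}+O(\sigma^{2n+2})\big].$$

As $\sigma$ varies, $x$ takes all large values, so the upper bound follows.

For the lower bound, rescale the optimal state to $\phi(s)=(2x)^{-1/2}\psi(s/2x)$. Then $\|\phi'\|^2=1/4$ and $1\le\|s\phi\|^2\le R_n^2\to1$. The expectation of $-\partial_s^2+s^2/4$ thus tends to its ground-state value $1/2$, and the spectral gap forces $\phi$ to tend to the Gaussian in $L^2$. Fatou's lemma gives $\liminf\langle s^{2n+2}\rangle\ge(2n+1)!!$. Inserting this in

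$$R_n^2\ge1+\frac{2b}{2n+1}(2x)^{-2n}\langle s^{2n+2}\rangle$$

proves eq. (22).

We now determine how fast $Y_n$ approaches $Y_\infty$. By eq. (12), the ratio $Y_n/Y_\infty$ is largest at $x=\pi/2$, where eq. (11) applies. Set $a=1/2n$ and $u=(\Gamma_nh_n)^{2n}$, and define

$$U_a(u)=\int_u^\infty t^{a-1}e^{-t}dt,\qquad V_a(u)=\int_0^ut^{a-1}(1-e^{-t})\,dt .$$

Then

$$1-z=\frac{U_a}{\Gamma(a)},\qquad h_n-z=\frac{V_a}{\Gamma(a)},\qquad dz=\frac{u^{a-1}e^{-u}\,du}{\Gamma(a)} .$$

At fixed $u$, both $z$ and $h_n$ tend to $1$ as $a\to0$, and $\cos(\pi z/2)\sim\pi(1-z)/2$. Consequently

$$\Gamma(a)^4\,\big[Y_n(\pi/2)^2-y_0^2\big]=2\,\Gamma(a)^4\int_0^1(h_n+z)(h_n-z)\cos^2\frac{\pi z}{2}\,dz\ \to\ \pi^2I,$$

where $I=\int_0^\infty V_0U_0^2\,e^{-u}\,du/u$ is finite and positive.

Dominated convergence justifies this limit. We have $V_a\le u^{1+a}$, $U_a\le1+U_0$, $h_n+z\le2u^a/\Gamma_n$ and $\cos(\pi z/2)\le\pi(1-z)/2$. These bound the integrand in $u$ by a constant times $(1+u^2)(1+U_0)^2e^{-u}$. Since $\Gamma(a)\sim2n$,

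$$\sup_{x\ge\pi/2}\left[\frac{Y_n(x)}{Y_\infty(x)}-1\right]\sim\frac{\pi^2I}{32\,y_0^2\,n^4}.\tag{23}$$

## 4 Black hole thermodynamics and the extreme case $n\to\infty$

### 4.1 Temperature, entropy and heat capacity

For a Schwarzschild black hole of mass $M$ we adopt the identifications of refs. [2, 6, 7],

$$\Delta X=2GM,\qquad T=\frac{\Delta P}{2\pi},\qquad dS=\frac{dM}{T},\qquad C=\frac{dM}{dT}.\tag{24}$$

Our only change is that $\Delta P$ is the least momentum uncertainty that a state can actually have at this $\Delta X$.

The remnant mass is $M_0=\ell_0/2G$, and we set $S(M_0)=0$. For eq. (1), $M_0=\pi\alpha M_{\rm Pl}/(4\Gamma_n)$. Write $m=M/M_0=2x/\pi$, and let $A$ and $A_0$ be the horizon areas at $M$ and $M_0$. The Hawking values are $T_H=1/(8\pi GM)$ and $C_H=-8\pi GM^2$. Eqs. (9) and (10) give

$$\frac{T}{T_H}=R_f\!\left(\frac{\pi m}{2}\right),\qquad\frac{C}{C_H}=\frac{\lambda\,y_\lambda}{2x_\lambda^3}.\tag{25}$$

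If $f_a\succ f_b$, eq. (12) says that both $T$ and $|d\ln T/dM|$ are larger in model $a$. Therefore $S$ and $|C|=(T\,|d\ln T/dM|)^{-1}$ are smaller in model $a$. The same reasoning compares the extreme case with Hawking's result, because $R_\infty$ exceeds $1$ and is strictly decreasing. This proves our main result.

**For every admissible GUP $f$ other than the extreme one, compared at the same remnant mass, and for every $M>M_0$,**

$$\boxed{\;T_f>T_\infty>T_H,\qquad S_f<S_\infty<\frac{A-A_0}{4G},\qquad 0<-C_f<-C_\infty<-C_H .\;}\tag{26}$$

The bounds $T_\infty$, $S_\infty$ and $C_\infty$ cannot be improved, since the extreme case belongs to the class. Equality at a single mass $M>M_0$ forces $f=f_\infty$.

At the remnant, eqs. (11) and (16) give

$$T_{\max}\ge\sqrt{\frac{\pi^2}{3}-2}\;T_H(M_0),\tag{27}$$

with equality only in the extreme case. Inserting eq. (17) in eq. (25) gives, as $m\to1$,

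$$\frac{C_\infty}{C_H}\sim\kappa\sqrt{m-1},\qquad\kappa^2=\frac{8y_0^2}{\pi^4\chi}=\frac{30(\pi^2-6)}{75\pi^2-\pi^4-630},\qquad\kappa\approx3.01 .\tag{28}$$

By eq. (26), *the heat capacity of the remnant vanishes for every admissible GUP*, at least as fast as $\sqrt{M-M_0}$. The constant $\kappa$ is the largest possible coefficient.

For the KMM form, the relation $2xy=1+\pi^2y^2/4$ is optimal [9]. Combining it with eq. (14), we get for $m>1$

$$\frac{2T_H}{1+\sqrt{1-m^{-2}}}=T_K>T_1>T_2>\cdots>T_\infty .\tag{29}$$

The order is reversed for $S$ and $|C|$. Since $C_K/C_H\sim\sqrt{(m-1)/2}$, the heat capacity vanishes with exponent exactly $1/2$ for every $n$.

By eq. (23), $T_n/T_\infty\to1$ uniformly in $M$ at fixed $M_0$, with maximal error of exact order $n^{-4}$. The heat capacities also converge at each $M>M_0$. Indeed, $Y^2$ is convex in $x^2$, because its slope $-1/\lambda$ increases, and convergent differentiable convex functions have convergent derivatives. The bounds (26) therefore remain optimal even among smooth $f$ defined for all momenta.

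For large black holes, eqs. (21) and (22) become

$$\frac{T_\infty}{T_H}-1\sim2\sqrt{2\pi}\,m\,e^{-\pi^2m^2/2},\qquad\frac{T_n}{T_H}-1\sim(2n-1)!!\left(\frac{\alpha M_{\rm Pl}}{4M}\right)^{2n}.\tag{30}$$

The second correction is $(2n-1)!!$ times that of ref. [6]. The first is absent from ref. [7], and by eq. (26) it is the smallest correction that any admissible GUP can produce.

Integrating the first law with the first of these expansions yields

$$S_\infty=\frac{A-A_0}{4G}-s_0+\big(1+o(1)\big)\frac{\sqrt{2AA_0}}{\pi^{3/2}G}\,e^{-\pi^2A/(2A_0)},\tag{31}$$

where

$$s_0=\frac{A_0}{2G}\int_1^\infty m\left(1-\frac{1}{R_\infty(\pi m/2)}\right)dm$$

is finite and positive. Entropy corrections exponential in the area have also been obtained, with different constants, by counting horizon states [18].

### 4.2 Evaporation rate and decay time

We keep the emission law of refs. [6, 7]. In the extreme case it reads

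$$\frac{dM}{dt}=-\frac{4G^2M^2}{\pi}\int_{P_1}^{\Lambda}\frac{P^3\,dP}{e^{P/T}-1}.\tag{32}$$

Without UV/IR mixing, $P_1=0$. With it, $P_1=P_C$, the momentum uncertainty that accompanies the minimal length. Ref. [7] takes $P_C=\Lambda$, so the integral vanishes. The states that actually realize the minimal length are those of eq. (5), and they have $P_C=y_0\Lambda<\Lambda$. In both situations the rate is therefore continuous and nonzero for $M\ge M_0$, and the remnant is reached in finite time.

For large $M$, eq. (30) gives $1/T=8\pi GM+o(1)$. The integral in eq. (32) is asymptotic to $\pi^4T^4/15$ without mixing and to $TP_C^3e^{-P_C/T}$ with mixing. Integrating over the mass, we obtain the decay times

$$t\sim5120\pi G^2M^3\quad\text{(without mixing)},\qquad t\sim\frac{\pi\,e^{8\pi GP_CM}}{4G^2P_C^4M}\quad\text{(with mixing)}.\tag{33}$$

Table 1 collects the results for the extreme case.

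| Quantity | Ref. [7] | Attainable relation |
|---|---|---|
| $M_0$ | $\alpha M_{\rm Pl}/4$ | $\pi\alpha M_{\rm Pl}/4$ |
| $T_{\max}$ | $T_{\rm Pl}/(2\pi\alpha)$ | $y_0\,T_{\rm Pl}/(2\pi\alpha)$ |
| $T/T_H-1$ at large $M$ | $0$ | $\sim2\sqrt{2\pi}\,m\,e^{-\pi^2m^2/2}$ |
| $C$ at the remnant | $-\pi\alpha^2/2$ | $0$ |
| Decay time with UV/IR mixing | infinite | finite, exponential in $M$ |

*Table 1: The extreme case $n\to\infty$, with $y_0=\sqrt{1/3-2/\pi^2}$ and $m=M/M_0$.*

## 5 Conclusion

We first proved that the attainable uncertainty curves of two GUPs, and their logarithmic slopes, are ordered whenever the ratio of their momentum functions $h$ is monotone. The extreme exponential GUP is the least element of this order. Its solution gives the model-independent relation (20), and the finite-$n$ models approach it at the rate $n^{-4}$.

Next, we showed that the extreme case bounds the temperature, entropy and heat capacity of every admissible GUP with the same minimal length. In every such model the heat capacity is negative above the remnant mass and vanishes at it.

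Finally, we found that UV/IR mixing makes the decay time exponentially long but finite. Of the three features reported in ref. [7], the momentum cutoff survives. The other two come from using an unattainable bound as an equality.

These results concern the one-dimensional algebra with even, monotone $f$, and the black hole statements assume eqs. (24) and (32). Whether a field-theoretic derivation of Hawking radiation obeys the same ordering remains open.

## References

[1] L. J. Garay, Int. J. Mod. Phys. A **10**, 145 (1995) [gr-qc/9403008].

[2] R. J. Adler, P. Chen and D. I. Santiago, Gen. Rel. Grav. **33**, 2101 (2001) [gr-qc/0106080].

[3] A. Kempf, G. Mangano and R. B. Mann, Phys. Rev. D **52**, 1108 (1995) [hep-th/9412167].

[4] K. Nouicer, Phys. Lett. B **646**, 63 (2007) [arXiv:0704.1261].

[5] P. Pedram, Phys. Lett. B **714**, 317 (2012) [arXiv:1110.2999].

[6] Y.-G. Miao, Y.-J. Zhao and S.-J. Zhang, Adv. High Energy Phys. **2015**, 627264 (2015) [arXiv:1410.4115].

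[7] Y.-J. Zhao, *Maximally localized states and quantum corrections of black hole thermodynamics in the extreme case with an improved exponential GUP*, arXiv:1607.05579.

[8] S. Detournay, C. Gabriel and Ph. Spindel, Phys. Rev. D **66**, 125004 (2002) [hep-th/0210128].

[9] K. Abdelkhalek, W. Chemissany, L. Fiedler, G. Mangano and R. Schwonnek, *Optimal uncertainty relations in a modified Heisenberg algebra*, Phys. Rev. D **94**, 123505 (2016) [arXiv:1607.00081].

[10] P. Bosso, L. Petruzziello and F. Wagner, *The minimal length: a cut-off in disguise?*, arXiv:2302.04564.

[11] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Ch. VII, §4.

[12] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Ch. 3 and §7.17.

[13] M. Shaked and J. G. Shanthikumar, *Stochastic Orders* (Springer, 2007).

[14] R. L. Hall, J. Math. Phys. **25**, 2708 (1984); R. L. Hall and Q. D. Katatbeh, *Generalized comparison theorems in quantum mechanics*, math-ph/0208047.

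[15] X.-K. Wang, H. Jia, S. Wu and Z.-B. Chen, *Beyond energy bounds: comparing Schrödinger eigenstates*, arXiv:2610.39136.

[16] F. C. Auluck and D. S. Kothari, Proc. Camb. Phil. Soc. **41**, 175 (1945).

[17] S. Starosielec and D. Hägele, Signal Processing **102**, 240 (2014).

[18] A. Chatterjee and A. Ghosh, Phys. Rev. Lett. **125**, 041302 (2020).
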